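\documentclass[letterpaper]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\muhat}{\widehat{\mu}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}
\title{Minimal valuations of $\proj^2$ from nonlinear weights at a node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

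\begin{abstract}
A conjecture of Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg predicts that a very general quasimonomial valuation of $\proj^2$ with weights $(1,t)$ is minimal whenever $t\geq 8+\frac1{36}$. Since the proof of Nagata's Conjecture, the open range is $t<9$. We prove the conjecture for infinitely many $t$ in this range, one sequence for each Markov number. These $t$ are irrational algebraic numbers of unbounded degree, and for the first sequence we exhibit minimal valuations defined over $\Q$. The proof orders the monomials at a node of a curve by a nonlinear weight.
\end{abstract}

\vskip18pt

Let $\Gamma$ be a smooth curve germ at a point of the complex projective plane, given by $y=0$ in local coordinates $(\xi,y)$, and let $t\geq1$ be real. Giving $\xi$ weight $1$ and $y$ weight $t$ defines a valuation $\nu_{\Gamma,t}$. We ask how large this valuation can be on a curve of given degree, that is, we ask for
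$$\muhat(\Gamma,t)=\sup_{C}\frac{\nu_{\Gamma,t}(C)}{\deg C}.$$
Counting conditions shows that $\muhat(\Gamma,t)\geq\sqrt t$, and the valuation is called \emph{minimal} when equality holds. We write $\muhat(t)$ for the value at a very general germ.

Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg computed $\muhat(t)$ for $t\leq 7+\frac19$ in \cite{DHKRS}, and conjectured that
$$\muhat(t)=\sqrt t\qquad\text{for all } t\geq 8+\tfrac1{36}.$$
The analogous statement for symplectic embeddings of ellipsoids is a theorem of McDuff and Schlenk \cite{MS}. For integers $t$ the conjecture implies Nagata's Conjecture \cite{Nagata}, which was recently proved by OpenAI \cite{OpenAI} by degenerating theta functions on a cubic. Tevelev \cite{Tevelev} shows that the same calculation gives minimality for weights $t>9$. That calculation needs $t\geq 9$, and the interval $8+\frac1{36}<t<9$ remains open. Minimal valuations on other surfaces, and their relation to Seshadri constants, are studied in \cite{Cao,Rollenske}.

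We do not settle the whole interval. We prove that $\muhat(t)=\sqrt t$ for
$$t=t_{k,n}=9-\frac{2-2\cos\theta}{k^2},$$
where $k$ is any Markov number, $n\geq1$, and $\theta$ is determined by
$$\frac{\sin (n+2)\theta}{\sin (n+1)\theta}=-\lambda,\qquad \frac{\pi}{n+2}<\theta<\frac{\pi}{n+1},\qquad \lambda+\frac1\lambda=9k^2-2,\quad \lambda<1.$$
All of these numbers except $t_{1,1}\approx7.93$ lie in the open interval, and we know of no earlier proof for any of them. For $k=1$ the germ need not be very general: one may take the cubic $X^3+Y^3=XY$ at the point $(\frac29,\frac49)$.

In Sections \ref{setup} and \ref{dominant} we work over a valued field and place the center of the valuation on a nodal curve, close to the node. The monomials at the node are then partitioned in two ways. The vanishing conditions act on one horizontal row at a time, while B\'ezout's Theorem constrains the monomials of each fixed order along the curve. Theorem \ref{criterion} compares the two partitions by means of a weight $i+u(j)$ on the monomials $x^iy^j$. Counting monomials row by row goes back to Dumnicki \cite{Dumnicki}, and points over valued fields were applied to Nagata's problem by Kalinin \cite{Kalinin}. For linear $u$ the regions we obtain are polygons of the kind computed for the nodal cubic in \cite{CFKLRS}. The new point is that $u$ need not be linear.

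In Section \ref{constructions} we construct piecewise linear weights for which the comparison is sharp. In Section \ref{applications} we deduce a minimality theorem for nodal curves on arbitrary surfaces (Theorem \ref{surfaces}), and then the results on the plane (Theorems \ref{plane} and \ref{folium}, with values listed in Figure \ref{values}).

\section{The Power Series Set-Up}\label{setup}

Let $X$ be a normal projective surface over $\C$ and $L$ an ample $\Q$-Cartier divisor. Let $\Gamma$ be a smooth curve germ at a smooth point of $X$, and choose formal parameters $(\xi,y)$ there with $\Gamma=\{y=0\}$. For $t\geq1$ the formula
\begin{equation}\label{nudef}
\nu_{\Gamma,t}\Big(\sum b_{ij}\xi^iy^j\Big)=\min\{i+tj\mid b_{ij}\neq0\}
\end{equation}
does not depend on the parameters, and it depends only on a finite jet of $\Gamma$.

\begin{definition}
The valuation $\nu_{\Gamma,t}$ is \emph{minimal} for $L$ if
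$$\nu_{\Gamma,t}(s)\leq c\sqrt{tL^2}$$
for every $c\geq1$ such that $cL$ is Cartier and every nonzero $s\in H^0(X,cL)$.
\end{definition}

By taking powers of $s$, it is enough to test sufficiently divisible $c$. For fixed $c$ and $w$, the condition $\nu_{\Gamma,t}(s)\geq w$ is a finite system of linear equations on $s$, which varies algebraically with the jet of $\Gamma$. Having only the zero solution is therefore an open condition. So to prove minimality for a very general member of an irreducible family of germs, it suffices to find, for each $c$ and each rational $w>c\sqrt{tL^2}$, one member for which the system has only the zero solution.

Now let $R$ be a complete discrete valuation ring, with valuation $v$ and uniformizer $\varpi$, so that $v(\varpi)=1$. We write a series $f\in R[[x,y]]$ as
$$f=\sum_{i,j\geq0}a_{ij}x^iy^j=\sum_{j\geq0}f_j(x)y^j .$$
If $z\in R$ is nonzero and $v(z)>0$, we may substitute $x=z+\xi$ and apply (\ref{nudef}). We call the result $\nu_{z,t}(f)$. Thus
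\begin{equation}\label{rows}
\nu_{z,t}(f)\geq w\quad\Longleftrightarrow\quad \ord_{x=z}f_j\geq w-tj\ \text{ for all } j.
\end{equation}
The following standard fact about Newton polygons turns (\ref{rows}) into information about coefficients.

\begin{lemma}\label{newton}
Let $h=\sum h_ix^i\in R[[x]]$ be nonzero, and let $z_1,\ldots,z_N$ be distinct nonzero elements of $R$ with the same valuation $\rho>0$. Then the largest and the smallest index $i$ minimizing $v(h_i)+\rho i$ differ by at least $\sum_\alpha\ord_{x=z_\alpha}h$.
\end{lemma}

\begin{proof}
Divide $h(z_1x)$ by a coefficient of least valuation. The result $H$ lies in the ring $R\langle x\rangle$ of series whose coefficients tend to $0$. Its reduction $\overline H$ modulo $\varpi$ is a nonzero polynomial whose exponents are the minimizing indices. If an element of $R\langle x\rangle$ vanishes at $\zeta\in R$, it is divisible by $x-\zeta$ in $R\langle x\rangle$. Applying this repeatedly to the units $z_\alpha/z_1$, we see that $\overline H$ has at least $\sum_\alpha\ord_{x=z_\alpha}h$ nonzero roots, counted with multiplicity.
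\end{proof}

\section{Dominant Monomials}\label{dominant}

We call $\min\{i,j\}$ the \emph{level} of the point $(i,j)$. For a monomial $x^iy^j$ this is its order along the nodal curve $xy=0$. The next definition records what B\'ezout's Theorem says about a linear system near a node of an irreducible curve. As usual $\ord 0=\infty$.

\begin{definition}\label{nodalsystem}
Let $e>0$ be real and $c\geq1$ an integer. A \emph{nodal system of type $(e,c)$} is a chain of $R$-submodules
$$R[[x,y]]\supseteq V=V_0\supseteq V_1\supseteq\cdots\supseteq V_{c+1}=0$$
with the following properties for $0\leq\ell\leq c$.
\begin{enumerate}
\item Every element of $V_\ell$ is divisible by $(xy)^\ell$.
\item If $f\in V_\ell$ does not lie in $V_{\ell+1}+\varpi V_\ell$, then the reduction $g$ of $f/(xy)^\ell$ modulo $\varpi$ satisfies
$$\ord g(x,0)+\ord g(0,y)\leq e(c-\ell).$$
\end{enumerate}
\end{definition}

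Let $u:[0,\infty)\to\R$ be continuous, strictly increasing and unbounded, and put $\omega(i,j)=i+u(j)$. For real $\ell\in[0,c]$ there is a unique $\varphi(\ell)\geq\ell$ with
\begin{equation}\label{cut}
\big(u(\varphi(\ell))-u(\ell)\big)+\big(\varphi(\ell)-\ell\big)=e(c-\ell).
\end{equation}
In particular $\varphi(c)=c$.

\begin{definition}
We call $u$ \emph{admissible} for $(e,c)$ if $W(\ell)=\ell+u(\varphi(\ell))$ is nondecreasing on $[0,c]$. The \emph{region} of $u$ is
$$\Omega=\big\{(i,j)\in\R_{\geq0}^2\ \big|\ \ell=\min\{i,j\}\leq c\ \text{ and }\ \omega(i,j)\leq W(\ell)\big\},$$
and its \emph{row} at height $j$ is $\Omega_j=\{i\mid(i,j)\in\Omega\}$.
\end{definition}

The points of $\Omega$ of level $\ell$ form two segments,
\begin{equation}\label{arms}
\begin{aligned}
&\{(\ell+i,\ell)\mid 0\leq i\leq u(\varphi(\ell))-u(\ell)\},\\
&\{(\ell,\ell+j)\mid 0\leq j\leq\varphi(\ell)-\ell\},
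\end{aligned}
\end{equation}
and (\ref{cut}) says that their lengths add up to the B\'ezout bound $e(c-\ell)$. We can now state our criterion.

\begin{theorem}\label{criterion}
Let $V$ be a nodal system of type $(e,c)$ and let $u$ be admissible for $(e,c)$. Suppose there are $T,m>0$ such that $\Omega_j$ is empty for $j>m$, and lies in an interval of length $T(m-j)$ for $0\leq j\leq m$. Let $z_1,\ldots,z_N$ be distinct nonzero elements of $R$ with the same valuation $\rho>0$, and put $t=T/N$. If $f\in V$ is nonzero and $\nu_{z_\alpha,t}(f)\geq w$ for all $\alpha$, then $w\leq tm$.
\end{theorem}

For $f=\sum a_{ij}x^iy^j\neq0$, we call a lattice point $q=(i,j)$ \emph{dominant} if it minimizes $v(a_q)+\rho\,\omega(q)$. Dominant points exist, because $v(a_q)\geq0$ and $\omega$ is bounded above only on finite sets of lattice points.

\begin{lemma}\label{inside}
If $V$ is a nodal system of type $(e,c)$ and $u$ is admissible for $(e,c)$, then every dominant point of a nonzero $f\in V$ lies in $\Omega$.
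\end{lemma}

\begin{proof}
Suppose $p\notin\Omega$ is dominant. Let $\ell_0$ be its level and let $\delta=v(a_p)$. If $\ell_0\leq c$, then $\omega(p)>W(\ell_0)$. If $\ell_0>c$, then $\omega(p)>c+u(c)=W(c)$. Since $W$ is nondecreasing, in both cases $\omega(q)<\omega(p)$ for every $q\in\Omega$ of level at most $\ell_0$. As $p$ is dominant, we get
\begin{equation}\label{small}
v(a_q)>\delta\quad\text{for every lattice point $q\in\Omega$ of level at most $\ell_0$.}
\end{equation}

We claim that $f\in V_{\ell}+\varpi^{\delta+1}V$ for $0\leq\ell\leq\min\{\ell_0,c\}+1$. This is clear for $\ell=0$. Suppose that $\ell\leq\min\{\ell_0,c\}$ and that $f\equiv f'$ modulo $\varpi^{\delta+1}V$ with $f'\in V_\ell$. If $f'\notin V_{\ell+1}+\varpi^{\delta+1}V_\ell$, we can write
$$f'=\varpi^\gamma f''+f''',\qquad \gamma\leq\delta,\quad f'''\in V_{\ell+1},\quad f''\in V_\ell\smallsetminus(V_{\ell+1}+\varpi V_\ell).$$
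The series $f'''$ has no terms of level $\ell$. So by (\ref{small}), the coefficients of $f''$ at all lattice points of the two segments (\ref{arms}) are divisible by $\varpi$. The reduction $g$ of $f''/(xy)^\ell$ therefore has
$$\ord g(x,0)>u(\varphi(\ell))-u(\ell),\qquad \ord g(0,y)>\varphi(\ell)-\ell .$$
By (\ref{cut}) this contradicts Definition \ref{nodalsystem}. Hence $f'\in V_{\ell+1}+\varpi^{\delta+1}V_\ell$, which proves the claim by induction.

For $\ell=\min\{\ell_0,c\}+1$, no element of $V_\ell$ has a term of level $\ell_0$. The claim then gives $v(a_p)>\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $(i,j)$ be a dominant point of $f$. By Lemma \ref{inside}, $j\leq m$. Every index $i'$ which minimizes $v(a_{i'j})+\rho i'$ gives a dominant point $(i',j)$, so it lies in $\Omega_j$. Applying Lemma \ref{newton} to $f_j$ and using (\ref{rows}), we find
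$$N(w-tj)\leq T(m-j)=Nt(m-j).$$
Hence $w\leq tm$.
\end{proof}

\section{Constructions}\label{constructions}

Every region has area $\frac12ec^2$, so the hypothesis of Theorem \ref{criterion} forces $Tm^2\geq ec^2$. To prove minimality we need equality. In this section we obtain it for a sequence of values of $T$.

Fix a real number $e>4$ and an integer $n\geq1$, and let $\lambda\in(0,1)$ satisfy
$$\lambda+\lambda^{-1}=e-2.$$
The ratios $\sigma_i(\theta)=\sin((i+2)\theta)/\sin((i+1)\theta)$ satisfy $\sigma_0=2\cos\theta$ and $\sigma_i=2\cos\theta-1/\sigma_{i-1}$. On the interval $0<\theta<\frac{\pi}{n+1}$, the functions $\sigma_0,\ldots,\sigma_{n-1}$ are positive, so by induction $\sigma_0,\ldots,\sigma_n$ are strictly decreasing. Moreover $\sigma_n$ vanishes at $\frac\pi{n+2}$ and tends to $-\infty$ at $\frac{\pi}{n+1}$. This justifies the following definition.

\begin{definition}\label{Tdef}
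Let $\theta_n$ be the unique solution of $\sigma_n(\theta)=-\lambda$ with $\frac{\pi}{n+2}<\theta<\frac{\pi}{n+1}$. We set
$$T_n(e)=e-2+2\cos\theta_n.$$
\end{definition}

The sequence $T_n(e)$ is strictly increasing, lies in $(e-2,e)$, and tends to $e$.

\begin{proposition}\label{weights}
Let $c\geq1$, $T=T_n(e)$ and $m=c\sqrt{e/T}$. There is an admissible $u$ for $(e,c)$ such that $\Omega_j$ is empty for $j>m$, and lies in an interval of length $T(m-j)$ for $0\leq j\leq m$.
\end{proposition}

\begin{proof}
We construct $\varphi$ first, then $u$, and finally we measure the rows. Write $\theta=\theta_n$ and $\sigma_i=\sigma_i(\theta)$.

For $A>0$, define $y_{-1},y_0,\ldots,y_{n+2}$ by
$$y_{-1}=0,\qquad y_{i+1}-y_i=A\sin((i+1)\theta).$$
Then $0=y_0<y_1<\cdots<y_{n+1}$, and $y_{n+2}-y_{n+1}=-\lambda(y_{n+1}-y_n)$. Choose $A$ so that $y_{n+1}+\lambda y_n=(1+\lambda)c$. For the moment let $m$ denote $y_{n+1}$. We then have $y_n<c<m$ and
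\begin{equation}\label{ends}
y_n=c-\lambda^{-1}(m-c),\qquad y_{n+2}=c-\lambda(m-c).
\end{equation}
By the recurrence for sines, the number $B=y_{i+1}+y_{i-1}-2y_i\cos\theta$ is independent of $i$ for $0\leq i\leq n+1$. Taking $i=n+1$ and using (\ref{ends}) gives
$$B=2c-(e-2)(m-c)-(T-e+2)m=ec-Tm.$$
Next, $y_{i-1}y_{i+1}=y_i(y_i-B)$ for $0\leq i\leq n+1$. Indeed both sides vanish for $i=0$, and the identity for $i$ implies
$$y_iy_{i+2}=2y_iy_{i+1}\cos\theta-y_i(y_i-B)=y_{i+1}(2y_i\cos\theta-y_{i-1})=y_{i+1}(y_{i+1}-B).$$
By (\ref{ends}), $y_ny_{n+2}=m^2-ec(m-c)$. So the case $i=n+1$ reads $Bm=ec(m-c)$, which is $Tm^2=ec^2$. Thus $m$ has the value in the statement.

Let $\varphi$ and $\psi$ be the functions on $[0,m]$ which are affine on each $[y_i,y_{i+1}]$, $0\leq i\leq n$, and satisfy
$$\varphi(y_i)=y_{i+1},\qquad\psi(y_i)=y_{i-1}\qquad(0\leq i\leq n+1).$$
The slope of $\varphi$ on $[y_i,y_{i+1}]$ is $\sigma_i$. So $\varphi$ increases on $[0,y_n]$ to its maximum $m$, and on $[y_n,m]$ we have $\varphi(j)=c-\lambda(j-c)$. Comparing values at the points $y_i$ gives $\varphi(j)+\psi(j)=2j\cos\theta+B$, that is,
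\begin{equation}\label{length}
\big(ec-(e-2)j-\varphi(j)\big)-\psi(j)=T(m-j)\qquad(0\leq j\leq m).
\end{equation}

Now define
$$p_n=1+\lambda^{-1}=\frac{e}{1+\lambda},\qquad p_i=e+\sigma_ip_{i+1}\quad(0\leq i<n).$$
Let $U$ be the continuous function with $U(0)=0$, with slope $p_i$ on $[y_i,y_{i+1}]$ for $0\leq i<n$, and with slope $p_n$ on $[y_n,\infty)$. Since every $p_i>1$, the function $u(j)=U(j)-j$ is strictly increasing and unbounded.

The function $U(\varphi(\ell))-U(\ell)$ vanishes at $\ell=c$. Its slope is $\sigma_ip_{i+1}-p_i=-e$ on $[y_i,y_{i+1}]$ for $i<n$, and $-(1+\lambda)p_n=-e$ on $[y_n,c]$. Hence it equals $e(c-\ell)$ on $[0,c]$, and there $\varphi$ is the function attached to $u$ by (\ref{cut}). On the same intervals, the slopes of $W$ are
$$1+\sigma_i(p_{i+1}-1)>0\qquad\text{and}\qquad 1-\lambda(p_n-1)=0.$$
So $u$ is admissible.

Finally, let $(i,j)\in\Omega$. By (\ref{length}) it suffices to show that $j\leq m$ and
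\begin{equation}\label{between}
\psi(j)\leq i\leq ec-(e-2)j-\varphi(j).
\end{equation}
By (\ref{cut}), the upper bound equals $j+u(\varphi(j))-u(j)\geq j$ when $j\leq c$. When $c<j\leq m$, it equals $c-\lambda^{-1}(j-c)$.

If $i\geq j$, then $j\leq c$ and the point lies on the first segment in (\ref{arms}). Since $\psi(j)\leq j$, both inequalities follow. If $i<j$, then the point lies on the second segment, so $i\leq c$ and $j\leq\varphi(i)\leq m$. The function $\psi$ vanishes on $[0,y_1]$, and on $[y_1,m]$ it is inverse to the increasing function $\varphi|_{[0,y_n]}$. This gives $i\geq\psi(j)$. The upper bound is clear if $j\leq c$, and also if $j>c$ and $i\leq y_n$, by (\ref{ends}). In the remaining case it is the inequality $j\leq\varphi(i)=c-\lambda(i-c)$.
\end{proof}

\begin{example}
Take $e=9$, $c=1$ and $n=1$, so that $T\approx7.930$. Then $\Omega$ is a pentagon, whose vertices are approximately
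$$(0,0),\quad(8.448,0),\quad(4.070,0.552),\quad(0.552,1.065),\quad(0,0.552).$$
Its third side passes through $(c,c)=(1,1)$. Sliding its rows to the left turns it into the right triangle with legs $Tm\approx8.448$ and $m\approx1.065$.
\end{example}

\begin{remark}\label{degree}
Suppose $e\geq5$ is an integer, so that $\lambda$ is a quadratic unit. Let $P_i$ be the monic integer polynomial with $P_i(2\cos\theta)=\sin((i+1)\theta)/\sin\theta$. Then $2\cos\theta_n$ is a root of $P_{n+1}+\lambda P_n$ and not of $P_n$, so it is an irrational algebraic integer. Its conjugates are roots of $P_{n+1}+\lambda^{\pm1}P_n$. These are the characteristic polynomials of tridiagonal matrices with off-diagonal entries $1$ and diagonal $(0,\ldots,0,-\lambda^{\pm1})$, so the conjugates have absolute value at most $e$. Only finitely many algebraic integers of a given degree have this property. Hence the degree of $T_n(e)$ over $\Q$ tends to infinity with $n$.
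\end{remark}

\section{Applications}\label{applications}

We apply Theorem \ref{criterion} with two kinds of rings $R$. The ring $\C[[s]]$ gives results for very general points. Rings of $p$-adic integers give results for explicit points.

\subsection{Nodal curves on surfaces}

We say that a curve $D$ on a normal complex surface $X$ has a \emph{node of order $N$} at $o$ if the germ $(X,D,o)$ is analytically isomorphic to the quotient of $(\C^2,\{xy=0\},0)$ by a diagonal action of $\mu_N$ which is free away from the origin. A node of order $1$ is an ordinary node at a smooth point of $X$.

\begin{theorem}\label{surfaces}
Let $X$ be a normal projective complex surface, and let $D\subset X$ be an irreducible curve which is $\Q$-Cartier and ample and has a node of order $N$. Suppose that $e=N\cdot D^2>4$, that $n\geq1$, and that $t=T_n(e)/N\geq1$. If $\Gamma$ is the germ of $D$ at a very general point, then $\nu_{\Gamma,t}$ is minimal for $D$.
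\end{theorem}

\begin{proof}
Fix $c$ with $cD$ Cartier, and fix $w>c\sqrt{tD^2}$. Let $q$ be the local quotient map at the node $o$. We regard an element $h\in H^0(X,cD)$ as a rational function, and attach to it the convergent series $(xy)^cq^*h$. All of these series are semi-invariant under $\mu_N$, with the same character. Let $R=\C[[s]]$, and let $V_\ell\subseteq R[[x,y]]$ be the $R$-span of the series coming from $H^0(X,(c-\ell)D)$.

We check that this is a nodal system of type $(e,c)$. The first condition is clear, and $V_{c+1}=0$. An element of $V_\ell$ outside $V_{\ell+1}+sV_\ell$ reduces modulo $s$ to the series of some $h$ for which the effective divisor $C=\divi h+(c-\ell)D$ does not contain $D$. The series $g$ of Definition \ref{nodalsystem} is then an equation of $q^*C$. Since $D$ is irreducible, $C$ and $D$ have no common component, and
$$\ord g(x,0)+\ord g(0,y)=N\,(C\cdot D)_o\leq N\,C\cdot D=e(c-\ell).$$

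For small $z\neq0$, the map $q$ is a local isomorphism at $(z,0)$. So for the germ $\Gamma$ of $D$ at $q(z,0)$, the condition $\nu_{\Gamma,t}\geq w$ on $H^0(X,cD)$ is the linear system (\ref{rows}). The entries of its matrix are convergent series in $z$.

Suppose that all minors of size $h^0(X,cD)$ of this matrix vanish identically. Putting $z=s$ and clearing denominators in a kernel vector, we obtain a nonzero $f\in V$ with $\nu_{s,t}(f)\geq w$. By semi-invariance, $\nu_{\zeta s,t}(f)\geq w$ for every $\zeta\in\mu_N$. Theorem \ref{criterion} and Proposition \ref{weights} now give
$$w\leq tc\sqrt{e/T_n(e)}=c\sqrt{tD^2},$$
a contradiction. Hence for some $z$ the system has only the zero solution. As explained in Section \ref{setup}, this proves the theorem.
\end{proof}

\begin{example}
Let $X\subset\proj^3$ be any smooth surface of degree $d\geq5$. A general tangent plane cuts out a curve $D$ whose only singularity is one node. A plane curve of degree at least $3$ with this property is irreducible. So $X$ has minimal valuations of weights $(1,T_n(d))$ for every $n\geq1$. For $d=5$ and $n\geq8$ these weights lie in the interval $(\frac{5476}{1125},5)$, which is left open for quintics in \cite{Cao}.
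\end{example}

\subsection{Very general valuations of $\proj^2$}

A \emph{Markov number} is a positive integer $k$ such that $a^2+b^2+k^2=3abk$ for some positive integers $a,b$. The first few are $1,2,5,13,29$. The numbers from the introduction are
$$t_{k,n}=T_n(9k^2)/k^2.$$
We have $9-2/k^2<t_{k,n}<9$, and $t_{1,n}>8.37$ for $n\geq2$. So all of them except $t_{1,1}$ lie between $8+\frac1{36}$ and $9$.

\begin{theorem}\label{plane}
For every Markov number $k$ and every $n\geq1$, we have $\muhat(t_{k,n})=\sqrt{t_{k,n}}$.
\end{theorem}

\begin{figure}[ht]
$$\begin{array}{|c|cccc|}
\hline
&n=1&n=2&n=3&n=4\\
\hline
k=1&7.9297&8.3800&8.5994&8.7210\\
k=2&8.7463&8.8517&8.9035&8.9324\\
k=5&8.9599&8.9765&8.9847&8.9893\\
\hline
\end{array}$$
\caption{The first values of $t_{k,n}$, rounded to four decimal places.}\label{values}
\end{figure}

We use the following facts from Hacking and Prokhorov \cite{HP}. The surface $X_0=\proj(a^2,b^2,k^2)$ has $K^2=9$. Its three torus-fixed points have the form $\{x_1x_2=x_3^{\,r}\}/\mu_r$ with $r=a,b,k$. There are no local-to-global obstructions to $\Q$-Gorenstein deformations of $X_0$, so the local smoothings $\{x_1x_2=x_3^{\,r}+s\}/\mu_r$ can be realized independently of one another. A smooth fiber of such a deformation is $\proj^2$.

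\begin{lemma}\label{markov}
For every Markov number $k>1$ there is a $\Q$-Gorenstein degeneration $X$ of $\proj^2$ with $-K_X$ ample, and an irreducible curve $D\in|-K_X|$ with a node of order $k^2$.
\end{lemma}

\begin{proof}
Let $o\in X_0$ be the fixed point with $r=k$. Choose a $\Q$-Gorenstein deformation $X_s$ which is locally trivial at $o$, and is the smoothing above at every other singular point. For small $s$ the surface $X_s$ has ample anticanonical class, and smoothing $o$ as well deforms it to $\proj^2$.

The toric boundary $D_0\in|-K_{X_0}|$ is a triangle of rational curves. Since $H^1(X_0,-K_{X_0})=0$, it extends to a family $D_s\in|-K_{X_s}|$, and we may change the equation of this family by $s$ times any other extended section. We examine the three corners.

At a corner which is a smooth point of $X_0$, the corresponding vertex of the anticanonical polygon is a lattice point, so some section of $-K_{X_0}$ does not vanish there. For a general choice of the family, the local equation is then $x_1x_2+s\cdot(\text{unit})$, and the node is smoothed.

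At a singular corner other than $o$, the equation on the cover $\{x_1x_2=x_3^{\,r}+s\}$ has the form $x_3+sh=0$. Since $r\geq2$, we have $x_1x_2=s\cdot(\text{unit})$ along it, and again the node is smoothed.

At $o$, we pass to the smooth cover of degree $k^2$. The equation is a semi-invariant function $xy+sh$. Its unique critical point near the origin is nondegenerate and fixed by $\mu_{k^2}$, so it is the origin. The function vanishes there, because $K$ is not Cartier at $o$ and so the character is nontrivial. By continuity each of the two branches is invariant. Taking semi-invariant equations of the branches as coordinates, we see that $D_s$ has a node of order $k^2$.

A triangle with two of its nodes smoothed is irreducible, so we may take $(X,D)=(X_s,D_s)$ for small $s\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $t=t_{k,n}$. For $k=1$, Theorem \ref{surfaces} applied to an irreducible nodal cubic gives one minimal valuation of weights $(1,t)$, and so a very general one is minimal.

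For $k>1$, take $(X,D)$ as in Lemma \ref{markov}. Then $D^2=9$ and $e=9k^2$. Theorem \ref{surfaces} gives a germ $\Gamma$ at a smooth point of $X$ for which $\nu_{\Gamma,t}$ is minimal for $-K_X$. Fix a $\Q$-Gorenstein smoothing of $X$ to $\proj^2$, and extend $\Gamma$ to a family of germs in the fibers. Let $c$ be sufficiently divisible and let $w>3c\sqrt t$. The conditions $\nu\geq w$ define a flat family of finite subschemes, and no nonzero section of $-cK_X$ vanishes on the central one. By semicontinuity, the same holds on the nearby fibers. So there is a germ in $\proj^2$ for which no curve of degree $3c$ has valuation at least $w$. By Section \ref{setup}, the theorem follows.
\end{proof}

Theorem \ref{plane} also limits how badly the conjecture can fail for the remaining weights. The case $t=9$ alone gives a relative error of $O(9-t)$.

\begin{corollary}
As $t\to9$ from below, $\muhat(t)=\sqrt t\,\big(1+O((9-t)^{3/2})\big)$.
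\end{corollary}

\begin{proof}
For $t\leq t'$ we have $\nu_{\Gamma,t}\leq\nu_{\Gamma,t'}\leq\frac{t'}{t}\nu_{\Gamma,t}$. So for $t_{1,n}\leq t\leq t_{1,n+1}$,
$$\muhat(t)\leq\min\Big\{\sqrt{t_{1,n+1}},\ \frac{t}{\sqrt{t_{1,n}}}\Big\}\leq\sqrt t\,\Big(\frac{t_{1,n+1}}{t_{1,n}}\Big)^{1/4}.$$
Since $\frac{\pi}{n+3}<\theta_{n+1}<\theta_n<\frac\pi{n+1}$, we have $t_{1,n+1}-t_{1,n}=O(n^{-3})$, while $9-t\geq2-2\cos\frac{\pi}{n+3}$ is at least a constant multiple of $n^{-2}$.
\end{proof}

\subsection{Minimal valuations defined over $\Q$}

A statement about very general germs need not apply to any germ defined over a number field. For $k=1$ we can name the germ. Let $D$ be the folium $F=0$, where $F=XY-X^3-Y^3$, with its parametrization
$$p_\tau=\Big(\frac{\tau}{1+\tau^3},\ \frac{\tau^2}{1+\tau^3}\Big).$$

\begin{theorem}\label{folium}
Let $\tau$ be a nonzero complex number which is not an algebraic unit, and let $\Gamma$ be the germ of $D$ at $p_\tau$. Then $\nu_{\Gamma,t_{1,n}}$ is minimal for every $n\geq1$. In particular this holds at $p_2=(\frac29,\frac49)$.
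\end{theorem}

\begin{proof}
By hypothesis, $\Q(\tau)$ has a discrete valuation $v$ with $v(\tau)\neq0$. Exchanging $X$ and $Y$ replaces $\tau$ by $1/\tau$, so we may assume $v(\tau)>0$. Let $R$ be the completed valuation ring.

Solving degree by degree, we can write $F=xy$ in $\Z[[X,Y]]$ with $x\equiv X$ and $y\equiv Y$ modulo $(X,Y)^2$. Then $R[[X,Y]]=R[[x,y]]$. The coordinates of $p_\tau$ have valuations $v(\tau)$ and $2v(\tau)$. So $z=x(p_\tau)$ has valuation $v(\tau)$, and as $z\neq0$ we get $y(p_\tau)=0$. The Jacobian of $(x,y)$ is a unit, so $(x-z,y)$ are formal parameters at $p_\tau$, and $\Gamma=\{y=0\}$. Thus $\nu_{\Gamma,t}=\nu_{z,t}$ on $R[X,Y]$.

Fix $c\geq1$. For $0\leq\ell\leq c$, let $V_\ell$ consist of the products $F^\ell G$ with $G\in R[X,Y]$ and $\deg G\leq3(c-\ell)$. If $F^\ell G\notin V_{\ell+1}+\varpi V_\ell$, then the reduction $\overline G$ is not divisible by $\overline F$. The cubic $\overline F$ is geometrically irreducible in every characteristic, because $XY$ and $X^3+Y^3$ are coprime. By B\'ezout's Theorem, the intersection multiplicity of $\overline F$ and $\overline G$ at the origin is at most $9(c-\ell)$. That multiplicity is $\ord\overline G(x,0)+\ord\overline G(0,y)$, where $\overline G$ is written as a series in $x$ and $y$. So $V$ is a nodal system of type $(9,c)$.

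Let $t=t_{1,n}$, and suppose that a nonzero complex polynomial of degree at most $3c$ has $\nu_{\Gamma,t}\geq w$. This is a linear condition defined over $\Q(\tau)$, so it also has a nonzero solution in $V$. Theorem \ref{criterion} with $N=1$ and Proposition \ref{weights} give $w\leq3c\sqrt t$.
\end{proof}

\begin{remark}
The same proof works over a field of characteristic $p>0$, for any $\tau$ which is transcendental over $\mathbb F_p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cao} X.~Cao, \emph{Strict Nagata inequalities on very general complete intersection surfaces}, arXiv:2612.00688.

\bibitem{CFKLRS} C.~Ciliberto, M.~Farnik, A.~K\"uronya, V.~Lozovanu, J.~Ro\'e, and C.~Shramov, \emph{Newton--Okounkov bodies sprouting on the valuative tree}, Rend. Circ. Mat. Palermo (2) \textbf{66} (2017), 161--194.

\bibitem{Dumnicki} M.~Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points}, Ann. Polon. Math. \textbf{90} (2007), 131--143.

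\bibitem{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e, and T.~Szemberg, \emph{Very general monomial valuations of $\proj^2$ and a Nagata type conjecture}, Comm. Anal. Geom. \textbf{25} (2017), 125--161.

\bibitem{HP} P.~Hacking and Yu.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

\bibitem{Kalinin} N.~Kalinin, \emph{Tropical approach to Nagata's conjecture in positive characteristic}, Discrete Comput. Geom. \textbf{58} (2017), 158--179.

\bibitem{MS} D.~McDuff and F.~Schlenk, \emph{The embedding capacity of $4$-dimensional symplectic ellipsoids}, Ann. of Math. (2) \textbf{175} (2012), 1191--1282.

\bibitem{Nagata} M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem{OpenAI} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint (2026), github.com/openai/math.

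\bibitem{Rollenske} S.~Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem{Tevelev} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\end{thebibliography}
\end{document}
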